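\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Two Facilities Beyond the Line:\\
A Constant Approximation for Egalitarian Facility Location Mechanism Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ strategic agents who report points in $\R^d$, and a mechanism without payments that opens two facilities. An agent pays her distance to the nearer facility, and the goal is to minimize the \emph{egalitarian} (maximum) cost.

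Constant approximations are known for one facility in any metric space, and for any number of facilities on the line. For two facilities in the plane, the best known guarantee of a strategyproof mechanism is linear in $n$. We remove the dependence on $n$:
\begin{enumerate}
\item \textbf{Euclidean space.} We design the ``Ascending Ring'' mechanism. It is strategyproof in expectation and has approximation ratio $O(d^{20})$ for every number of agents, both ex-post and ex-ante. In particular, its ratio in the plane is an absolute constant.
\item \textbf{Arbitrary norms.} The same mechanism, with a suitable choice of parameters, gives a constant approximation in every finite-dimensional normed space.
\end{enumerate}
The mechanism raises a random price for the second facility. The price rises only when some agent prefers a fixed symmetric lottery, the \emph{ring}, to the current outcome.
\end{abstract}

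\section{Introduction}

Facility location has been the main test case for approximate mechanism design without money since the work of Procaccia and Tennenholtz~\cite{PT13}. Agents report where they are, the mechanism opens facilities, and no agent should be able to bring a facility closer by lying. We are interested in the egalitarian objective, which measures the cost of the worst-off agent.

For a single facility, a dictator gives ratio $2$ in every metric space~\cite{AFPT10}. Barak and Talgam-Cohen~\cite{BT26} showed that randomization cannot improve this by a constant as the Euclidean dimension grows, even when the mechanism is evaluated ex-ante; see also~\cite{HI26,NPS26}. The remaining questions for one facility therefore concern numbers between $1$ and $2$.

For two facilities, even the order of magnitude has been open. On the line, ratio $5/3$ is achievable~\cite{PT13}, and the Equal Cost mechanism of Fotakis and Tzamos~\cite{FT16} achieves ratio $2$ for any number of facilities. In the plane, the best guarantee we know of comes from the Proportional mechanism of Lu, Sun, Wang and Zhu~\cite{LSWZ10}. That mechanism is a $4$-approximation for the sum of costs, and hence a $4n$-approximation for the maximum cost.

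\paragraph{Why the known approaches fail.}
Equal Cost gives all agents in an interval the same expected cost. This has no direct analogue in the Euclidean plane, where the expected distance to a random facility is never constant on a disc. The Proportional mechanism fails because a crowd can outweigh an isolated agent.

\begin{example}
Place $m$ agents at $0$, another $m$ at a unit vector $e$, and one at $me$. The optimal maximum cost is at most $1/2$. The Proportional mechanism opens one facility at a uniformly random report, and the other at a report drawn in proportion to its distance from the first. With probability at least $1/3$ it opens $0$ and $e$, and the last agent pays $m-1$.
\end{example}

A good mechanism must let one distant agent take a facility from an arbitrarily large crowd. It must also keep members of the crowd from using this power themselves.

\begin{question}\label{q}
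Does some strategyproof mechanism for two facilities in $\R^d$, $d\ge2$, approximate the egalitarian cost within a factor independent of the number of agents?
\end{question}

\subsection{Our results}

We answer Question~\ref{q} affirmatively in every dimension and for every norm. Table~\ref{tab} compares our bounds with earlier ones.

\begin{thm}\label{thm:main}
For every finite-dimensional normed space $X$ there is a constant $C_X$ and a two-facility mechanism that, for every number of agents, is strategyproof in expectation and has ex-post and ex-ante approximation ratio at most $C_X$. For Euclidean $\R^d$ one can take $C_X=O(d^{20})$.
\end{thm}

\begin{table}[h]
\centering\small
\begin{tabular}{ccc}
\hline
Space & Previous upper bound & This work\\
\hline
$\R$ & $5/3$ \cite{PT13} & --\\
Euclidean plane & $O(n)$ \cite{LSWZ10} & $O(1)$\\
Euclidean $\R^d$ & $O(n)$ \cite{LSWZ10} & $O(d^{20})$\\
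$\R^d$ with any norm & $O(n)$ \cite{LSWZ10} & a constant depending on the norm\\
\hline
\end{tabular}
\caption{Egalitarian approximation with two facilities, under strategyproofness in expectation.}
\label{tab}
\end{table}

The theorem holds in the standard model. Only two facilities are opened, they lie in the same space as the agents, every agent uses the nearer one, and strategyproofness is exact. The constants are very large (about $10^{31}$ in the plane), and we have not optimized them.

\subsection{Further related work}

\paragraph{Egalitarian facility location with one facility.}
The ex-ante objective was introduced in~\cite{BT26}, together with a $1.598$-approximation for it in the plane. Further Euclidean bounds appear in~\cite{GKSS26,HI26,NPS26}. The papers~\cite{GKSS26,NPS26} also allow the facility to lie in a larger space than the agents.

\paragraph{More than one facility.}
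No deterministic strategyproof mechanism has a bounded ratio for two facilities on a star with three branches~\cite{FT14}. Deterministic mechanisms in higher dimension are studied in~\cite{SBS13,Walsh20}. Escoffier et al.~\cite{EGTPS11} treat $n-1$ facilities, and Fullerton et al.~\cite{FHP25} relax strategyproofness. Recent progress on randomized mechanisms concerns the sum of costs, for two facilities in Euclidean and related spaces~\cite{MP26} and for more facilities on the line~\cite{AMS26,Jia26}. See~\cite{survey} for a survey.

\paragraph{Ideas we build on.}
Lu et al.~\cite{LSWZ10} use a dictator for the first facility and push the second one outward as a substitute for a payment; see also~\cite{FT14}. Their Proportional mechanism shows that an agent's chance of being served can grow linearly with her distance. Raising a scale geometrically as points are scanned is the idea of the doubling algorithm for incremental clustering~\cite{CCFM04}. Our additions are the ring, the stopping rule based on it, and the coupling between the price and the holder's lottery.

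\subsection{Paper organization}
Section~\ref{sec:prelim} contains preliminaries and Section~\ref{sec:overview} a technical overview. Section~\ref{sec:mech} defines the mechanism and bounds its ratio. Section~\ref{sec:sp} proves strategyproofness, and Section~\ref{sec:disc} discusses what remains open. The appendix constructs the ring for non-Euclidean norms.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The egalitarian two-facility problem.}
Fix a norm $|\cdot|$ on $\R^d$. A mechanism $M$ maps a profile $P=(p_1,\dots,p_n)$ to a random set $M(P)$ of at most two points. Write $\mathrm{dist}(x,F)=\min_{f\in F}|x-f|$ and
\[
\OPT(P)=\min_{F=\{f_1,f_2\}}\ \max_i\ \mathrm{dist}(p_i,F).
\]

\begin{definition}[Strategyproofness]
$M$ is \emph{strategyproof in expectation} if, for all $P$, $i$ and $y$,
\[
\E[\mathrm{dist}(p_i,M(P))]\le \E[\mathrm{dist}(p_i,M(P_{-i},y))].
\]
\end{definition}

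\begin{definition}[Egalitarian costs]
The \emph{ex-post} cost is $\E[\max_i \mathrm{dist}(p_i,M(P))]$, and the \emph{ex-ante} cost is $\max_i\E[\mathrm{dist}(p_i,M(P))]$. The ratio of $M$ is at most $C$ if the cost is at most $C\cdot\OPT(P)$ for every $P$.
\end{definition}

The ex-ante cost never exceeds the ex-post cost, so we only bound the latter.

\paragraph{Other notation.}
Our mechanism always opens a facility at $p_1$, which we take as the origin. A second facility at $y$ saves an agent at $x$ the \emph{benefit}
\[
\beta(x,y):=(|x|-|x-y|)^+=|x|-\min\{|x|,|x-y|\}.
\]
The function $\beta$ is $1$-Lipschitz in $y$ and $2$-Lipschitz in $x$. The triangle inequality gives
\begin{equation}\label{eq:beta}
\beta(x,y)\le\min\{|x|,|y|\},\qquad \beta(x,y)\le(2|x|-|y|)^+ .
\end{equation}
The second bound is an equality when $y$ lies beyond $x$ on the ray through $x$. For a lottery $\mu$ over the second facility, let $B_\mu(x):=\E_{Y\sim\mu}[\beta(x,Y)]$. Minimizing expected cost is the same as maximizing expected benefit. The point mass at $y$ is denoted $\delta_y$, so $\delta_0$ leaves the second facility unused.

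\section{Technical overview}\label{sec:overview}

\paragraph{Ascending levels.}
The mechanism proceeds in rounds, each with a level $h$. The first agent whose norm exceeds $h/2$ is the \emph{holder} and determines a tentative lottery. Every nonzero point of that lottery has norm at least $h$. Agents earlier than the holder therefore gain nothing from it, and do not care who the holder is. The next level is a random multiple $K$ of the current scale, with $\Pr[K\ge\kappa]=\Theta(1/\kappa)$. A cluster at distance $D$ is then skipped with probability $O(\OPT/D)$, however many agents are near the origin.

\paragraph{Compensation via the ring.}
An agent who starts a new round destroys a lottery from which she may benefit, and she need not become the new holder. We compensate her with the \emph{ring}, which places a small probability on points of norm $h$ in many directions. A round starts exactly when some agent prefers its ring to the current lottery. The holder receives something other than the ring only if she is far enough away to start the round herself. So whenever another agent is pivotal, the round's lottery is the ring that she asked for.

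\paragraph{The holder's incentives.}
This stopping rule gives the holder some influence over whether her own lottery survives. We offset the influence by placing positive probability at her report, so that a lie causes a loss proportional to its length. The delicate point is the boundary at which she first receives this probability, since there she has no such loss. We let the boundary depend on $K$, so that she switches first in the draws with the largest $K$. Her influence in the draws with $K\approx\kappa$ is then paid for by her loss in the more likely draws with $K\ge4\kappa$.

\section{The Ascending Ring mechanism and its approximation ratio}\label{sec:mech}

\subsection{The ring}

All the geometry we need is contained in one lemma.

\begin{lem}[Ring directions]\label{lem:ring}
There are a finite set $\Theta$ of unit vectors, constants $t\ge2$ and $c\in(0,1]$, and numbers $\ell(z)\ge2|z|/t$ for $z\in\R^d$, such that $g_h(z):=\frac1{|\Theta|}\sum_{\theta\in\Theta}\beta(z,h\theta)$ has the following properties.
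\begin{enumerate}
\item[(i)] $g_h(z)\ge ch$ for $0\le h\le\ell(z)$.
\item[(ii)] On $[\ell(z),\infty)$, the function $h\mapsto g_h(z)$ is nonincreasing, and it decreases at rate at least $c$ wherever it is positive.
\end{enumerate}
For the Euclidean norm one can take $t=2\sqrt d$ and $c=1/(6d^{3/2})$.
\end{lem}

\begin{proof}
We treat the Euclidean norm here and other norms in Appendix~\ref{app}. Let $\Theta=\{\pm e_1,\dots,\pm e_d\}$. For $z\ne0$, put $N=\|z\|_\infty\ge|z|/\sqrt d$ and $\ell(z)=4N/3$. Choose $e\in\Theta$ with $\langle z,e\rangle=N$.

If $h\le4N/3$, then $|z|^2-|z-he|^2=h(2N-h)\ge2hN/3$. Hence $\beta(z,he)\ge hN/(3|z|)\ge h/(3\sqrt d)$, which gives (i).

If $h\ge4N/3$, every term $|z|-|z-h\theta|$ has negative derivative $-(h-\langle z,\theta\rangle)/|z-h\theta|$. Also, $g_h(z)>0$ only if $h<2N$. In that range $|z-he|<|z|\le\sqrt d\,N$, so the term of $e$ is positive and has derivative at most $-1/(3\sqrt d)$. This gives (ii).
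\end{proof}

Define the constants
\[
A:=\frac{10t}{c},\qquad q:=\frac1{16A^2},\qquad \gamma:=qc,\qquad
\Lambda:=\frac1\gamma,\qquad \alpha:=\frac\gamma t,\qquad L:=\frac{320\Lambda A^2}{\alpha}.
\]
The \emph{ring} $\rho_h$ at level $h\ge0$ returns a uniform point of $h\Theta$ with probability $q$, and $0$ otherwise. Its benefit $R_h(z):=q\,g_h(z)$ satisfies
\begin{equation}\label{eq:R}
R_h(z)\le q\min\{h,|z|\},\qquad R_h(z)=0\ \text{ if }|z|\le \tfrac h2,\qquad
R_h(z)\ge\gamma h\ \text{ if }|z|\ge \tfrac{th}2 .
\end{equation}

\subsection{The mechanism}

A point $y$ is an \emph{entrant} at level $h$ if $|y|>h/2$. For an entrant $y$ and a parameter $a\in[\alpha/2,\alpha)$, define
\[
s(h,y):=\max\{|y|,Ah\},\qquad \pi(y):=s(h,y)\frac{y}{|y|},\qquad
\lambda(y):=a\,\delta_y+(1-a)\,\delta_{\pi(y)} .
\]
We call $s(h,y)$ the \emph{scale}. The \emph{state} is the lottery
\[
\mu(h,y,a):=\begin{cases}\lambda(y)&\text{if }|y|\ge th\text{ and }a|y|>R_h(y),\\ \rho_h&\text{otherwise.}\end{cases}
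\]
The state is supported in the ball of radius $s(h,y)$, and its nonzero points have norm at least $h$. Since $A\ge4t$ and $\alpha A/8>q$,
\begin{equation}\label{eq:far}
\mu(h,y,a)=\lambda(y)\ \text{ if }|y|\ge Ah/4,\qquad\quad \mu(h,y,a)=\delta_y\ \text{ if }|y|\ge Ah .
\end{equation}

A \emph{draw} is a pair $(K,a)$. The multiplier $K\ge L$ has the tail
\[
\Pr[K\ge\kappa]=\frac{2L}{\kappa+L}\qquad(\kappa\ge L).
\]
Given $K$, the parameter $a$ is uniform on $[\alpha-2\varepsilon_K,\alpha-\varepsilon_K]$, where $\varepsilon_K:=\alpha L/(4K)$.

\begin{algorithm}[H]
\caption{Ascending Ring Mechanism}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Reports $p_1,\dots,p_n$, in coordinates with $p_1=0$
\STATE If all reports are $0$, return $\{0\}$. Otherwise set $h\gets0$.
\REPEAT
\STATE Let $y$ be the report of the lowest-indexed entrant at level $h$ (the \emph{holder}).
\STATE Take an independent draw $(K,a)$ and set $\mu\gets\mu(h,y,a)$.
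\STATE $h\gets K\cdot s(h,y)$
\UNTIL{$R_h(p_j)\le B_\mu(p_j)$ for all $j$}
\RETURN $\{0,Y\}$, where $Y\sim\mu$
\end{algorithmic}
\end{algorithm}

Iterations are called \emph{rounds} and are numbered from $0$. A report $z$ \emph{calls} for the next round if $R_h(z)>B_\mu(z)$ in the stopping test. A state \emph{survives} if nobody calls.

\begin{lem}\label{lem:rounds}
Consider a round with level $h$ and scale $s$, and let $h'=Ks\ge Ls\ge LAh$ be the next level.
\begin{enumerate}
\item[(i)] Every report that calls is an entrant at level $h'$, so the next holder exists.
\item[(ii)] Every report of norm at least $th'/2$ calls. In particular, so does every entrant at the level that follows $h'$.
\item[(iii)] A report of norm at most $s$ never calls or holds in a later round.
\end{enumerate}
The indices of the holders increase, so there are fewer than $n$ rounds.
\end{lem}

\begin{proof}
Items (i) and (iii) follow from~\eqref{eq:R} and $h'/2>s$. For (ii), $R_{h'}(z)\ge\gamma Ls>s\ge B_\mu(z)$, and the level that follows $h'$ is at least $LAh'\ge th'$. Finally, the next holder is an entrant at level $h$ who is not the current holder, so she has a larger index.
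\end{proof}

\subsection{The approximation ratio}

\begin{prop}\label{prop:approx}
Algorithm~\ref{alg} has ex-post ratio at most $2+32A^2L=O(t^9c^{-10})$.
\end{prop}

\begin{proof}
Let $r=\OPT(P)$ and $D=\max_j|p_j|$. Every outcome costs at most $D$, so assume $D>4r$. Call an agent \emph{near} if her norm is at most $2r$, and \emph{far} otherwise. An optimal ball that contains the origin contains only near agents. The far agents therefore lie in the other ball. They are within $2r$ of one another and have norm at least $D-2r\ge D/2$.

Call a round \emph{bad} if its holder is near and its next level exceeds $D/(2A)$. By Lemma~\ref{lem:rounds}(ii), the farthest agent calls whenever the next level is at most $D/(2A)$. If no round is bad, the mechanism thus reaches a round with a far holder $y$ and a level $h\le D/(2A)$. By~\eqref{eq:far} its state is $\delta_y$. The next level is at least $L|y|\ge2D$, so this state survives and every agent pays at most $2r$.

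A round with a near holder has $h<4r$, and hence scale $s\le4Ar$. Given the past, it is bad with probability at most $4ALs/D$. Scales at least double from round to round, so the scales of such rounds sum to at most $8Ar$. A bad round therefore occurs with probability at most $32A^2Lr/D$, and the expected maximum cost is at most $2r+32A^2Lr$.
\end{proof}

For the Euclidean norm, $t^9c^{-10}=O(d^{19.5})$.

\section{Strategyproofness}\label{sec:sp}

\begin{prop}\label{prop:sp}
Algorithm~\ref{alg} is strategyproof in expectation.
\end{prop}

Propositions~\ref{prop:approx} and~\ref{prop:sp} together prove Theorem~\ref{thm:main}. Agent $1$ pays nothing when she is truthful. Throughout this section we fix an agent $i\neq1$, her true location $x$, and the list $Z$ of the other agents' reports.

\paragraph{Proof idea.}
We first show that a holder obtains her favorite state by reporting truthfully (Lemma~\ref{lem:menu}). This remains true in expectation when states are weighted by their survival (Lemma~\ref{lem:one}). It also remains true when we count what a liar could gain from later holders (Lemma~\ref{lem:many}). The stopping rule then takes care of lies that affect earlier rounds.

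\subsection{States and their survival}

\begin{lem}[Favorite state]\label{lem:menu}
Fix $h$, $a$ and an entrant $y$.
\begin{enumerate}
\item[(i)] If $|x|\le th/2$, then $\mu(h,y,a)$ is the ring or gives $x$ no benefit.
\item[(ii)] If $|x|>th/2$, then the state $\mu(h,x,a)$ gives $x$ the benefit $\max\{R_h(x),B_{\lambda(x)}(x)\}$, and
\[
B_{\lambda(y)}(x)\le B_{\lambda(x)}(x)-a\min\{|x|,|x-y|\}.
\]
\end{enumerate}
Consequently, if $x$ is an entrant, she weakly prefers $\mu(h,x,a)$ to both $\mu(h,y,a)$ and $\rho_h$.
\end{lem}

\begin{proof}
For (i), a state other than the ring is supported on points of norm at least $th\ge2|x|$, so~\eqref{eq:beta} applies.

For (ii), by~\eqref{eq:beta} the point $\pi(x)$ maximizes $\beta(x,\cdot)$ among points of norm at least $Ah$. This gives the displayed inequality. We check the formula for the benefit in three ranges.
\begin{itemize}
\item If $|x|\ge Ah/4$, the state is $\lambda(x)$, and $B_{\lambda(x)}(x)\ge a|x|>R_h(x)$.
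\item If $th\le|x|<Ah/4$, then $B_{\lambda(x)}(x)=a|x|$, and the definition of the state selects the larger benefit.
\item If $th/2<|x|<th$, the state is the ring, and $B_{\lambda(x)}(x)=a|x|\le\gamma h\le R_h(x)$.
\end{itemize}
The last assertion follows, since an entrant with $|x|\le th/2$ receives the ring.
\end{proof}

For a lottery $\mu$ and $z\in Z$, let $H_z(\mu)$ be the least $h\ge\ell(z)$ with $R_h(z)\le B_\mu(z)$. Define $H(\mu):=\max_{z\in Z}H_z(\mu)$ and $H_0:=H(\delta_0)$.

\begin{lem}[Survival threshold]\label{lem:H}
Let $\mu$ be a state of scale $s$.
\begin{enumerate}
\item[(i)] No report in $Z$ calls at level $Ks$ if and only if $Ks\ge H(\mu)$.
\item[(ii)] $|H(\mu)-H(\nu)|\le\Lambda\|B_\mu-B_\nu\|_\infty$ for every lottery $\nu$, and $H_0-\Lambda s\le H(\mu)\le H_0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $Ks<\ell(z)$, then $R_{Ks}(z)\ge\gamma Ls>B_\mu(z)$, so $z$ calls. On $[\ell(z),\infty)$, the function $R_h(z)$ is continuous and nonincreasing in $h$. Hence $z$ calls exactly when $Ks<H_z(\mu)$, which gives (i).

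On the same interval, $R_h(z)$ decreases at rate at least $1/\Lambda$ until it reaches $0$. So $H_z(\mu)$ is a nonincreasing, $\Lambda$-Lipschitz function of $B_\mu(z)$. Together with $0\le B_\mu\le s$, this gives (ii).
\end{proof}

Write $S(s,H):=\Pr[Ks\ge H]$. For $H\ge0$ it equals $\min\{1,\,2Ls/(H+Ls)\}$. The next lemma gives conditions under which a better chance of survival does not make up for a smaller benefit.

\begin{lem}[Benefit versus survival]\label{lem:trade}
Let $s,s'>0$ and $0\le b'\le b\le s$. If $b-b'\ge s'-s$ and $b-b'\ge(H-H')/L$, then $b'S(s',H')\le bS(s,H)$.
\end{lem}

\begin{proof}
If $H\le Ls$, then $S(s,H)=1$ and there is nothing to prove. Otherwise put $\Delta=b-b'$, so that $H'\ge H-L\Delta>0$. It suffices to show $b's'(H+Ls)\le bs(H'+Ls')$, which follows from
\[
H(bs-b's')+Lss'\Delta\ \ge\ Lbs\Delta .
\]
Note that $bs-b's'=s\Delta-b'(s'-s)$. If $s'\ge s$, this quantity is nonnegative, and the second term on the left suffices because $s'\ge b$. If $s'<s$, it is at least $s\Delta$, and the first term suffices because $H\ge Lb$.
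\end{proof}

\subsection{The holder's incentives in one round}

For an entrant $y$ at level $h$, define
\[
v(h,y):=\E\Big[B_{\mu(h,y,a)}(x)\cdot\mathbf 1\big\{K\,s(h,y)\ge H(\mu(h,y,a))\big\}\Big].
\]
This is the expected benefit that agent $i$ draws from a round held by the report $y$, when only the reports in $Z$ can call.

\begin{lem}[One round]\label{lem:one}
If $x$ and $y$ are entrants at level $h$, then $v(h,y)\le v(h,x)$.
\end{lem}

\begin{proof}
Let $\eta=|x-y|$.

\medskip\noindent\textbf{Case 1: $|x|\ge Ah$.}
The truthful state is $\delta_x$. We apply Lemma~\ref{lem:trade} with $b=s=|x|$ and $H=H(\delta_x)$.

If $|y|\ge Ah$, we may assume $\beta(x,y)>0$. Take $b'=|x|-\eta$, $s'=|y|$ and $H'=H(\delta_y)$. The hypotheses hold because $s'-s\le\eta$ and $H-H'\le\Lambda\eta$.

If $|y|<Ah$, then $s'=Ah\le s$ and $\eta\le2|x|$. We claim that for every $a$, the state $\mu=\mu(h,y,a)$ satisfies
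\[
B_\mu(x)\le|x|-\alpha\eta/4,\qquad \|B_\mu-B_{\delta_x}\|_\infty\le2\eta .
\]
For $\mu=\lambda(y)$, this follows from $a\min\{|x|,\eta\}\ge\alpha\eta/4$ and $|x-\pi(y)|\le\eta+Ah-|y|\le2\eta$. For $\mu=\rho_h$, we have $|y|<Ah/4$ by~\eqref{eq:far}, so $\eta\ge3|x|/4$. Moreover $B_\mu(x)\le q|x|$, and both benefit functions take values in $[0,|x|]$. This proves the claim. Now take $b'=|x|-\alpha\eta/4$ and $H'=H-2\Lambda\eta$. Then $v(h,y)\le b'S(s',H')$, and the hypotheses hold because $L\ge8\Lambda/\alpha$.

\medskip\noindent\textbf{Case 2: $|x|<Ah<|y|$.}
The state after the lie is $\delta_y$. We may assume $\beta(x,y)>0$, so $b':=\beta(x,y)=|x|-\eta$ and $|x|>Ah/2$. For every $a$, the truthful state is $\lambda(x)$, and its benefit is at least
\[
b:=|x|-(1-\alpha/2)(Ah-|x|).
\]
Since $\eta\ge(|y|-Ah)+(Ah-|x|)$, we get $b-b'\ge\max\{|y|-Ah,\ \alpha\eta/2\}$ and $|\pi(x)-y|\le2\eta$. The latter implies $H(\lambda(x))\le H:=H(\delta_y)+2\Lambda\eta$, so $v(h,x)\ge bS(Ah,H)$. Lemma~\ref{lem:trade} applies with $s=Ah$, $s'=|y|$ and $H'=H(\delta_y)$.

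\medskip\noindent\textbf{Case 3: $|x|<Ah$ and $|y|\le Ah$.}
Here $h>0$, and we rescale so that $h=1$. Both scales equal $A$. If $|x|\le t/2$, then in each draw the lie produces either the truthful state (the ring) or a state with no benefit. So assume $|x|>t/2\ge1$.

Let $\kappa=H_0/A$. By Lemma~\ref{lem:H}, each of the two states survives if $K\ge\kappa$ and does not survive if $K<\kappa-\Lambda$. Let $\mathcal E$ be the event that exactly one of them survives. Outside $\mathcal E$ the lie does not help, by Lemma~\ref{lem:menu}. We are therefore done if $\Pr[\mathcal E]=0$, and may assume $\Pr[\mathcal E]>0$. In particular $\kappa>L$. Put
\[
\sigma:=\frac{L}{4\kappa}<\frac14,\qquad \varepsilon:=\varepsilon_\kappa=\alpha\sigma,\qquad u:=\min\{\eta,\sigma\}.
\]

\emph{The switching rule.} Define $\varphi(w)=\min\{\alpha,R_1(w)/|w|\}$ for $|w|\ge t$, and $\varphi(w)=\alpha$ for $|w|\le t$. The two definitions agree when $|w|=t$, by~\eqref{eq:R}. The state of an entrant $w$ is $\lambda(w)$ exactly when $a>\varphi(w)$. For $|w|,|w'|\ge t$, we have
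\[
\left|\frac{R_1(w)}{|w|}-\frac{R_1(w')}{|w'|}\right|
\le\frac{|R_1(w)-R_1(w')|}{|w|}+\frac{R_1(w')}{|w'|}\cdot\frac{|w-w'|}{|w|}
\le\frac{3q}{t}|w-w'| .
\]
Since $\varphi$ is constant on the ball of radius $t$ and $3q/t\le\alpha A$, it follows that $|\varphi(x)-\varphi(y)|\le\alpha A\eta$.

\emph{The gain from lying.} On $\mathcal E$ we have $K\in[\kappa/2,\kappa]$. Hence $a$ lies in the interval $I:=[\alpha-4\varepsilon,\alpha-\varepsilon]\cap[\alpha/2,\alpha)$. On this range, the joint density of $(K,a)$ is at most $8L/(\kappa^2\varepsilon)$. Let
\[
W(a):=\|B_{\mu(1,x,a)}-B_{\mu(1,y,a)}\|_\infty\le A .
\]
If both states are the ring, then $W(a)=0$. If neither is, then $|x|,|y|\ge2$, so $|\pi(x)-\pi(y)|\le A\eta$ and $W(a)\le A\eta$. Exactly one state is the ring for a set of $a$ of measure at most $\alpha A\eta$. Therefore
\[
\int_IW(a)\,da\le\min\{3\varepsilon A\eta+\alpha A^2\eta,\ 3\varepsilon A\}\le2\alpha A^2u .
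\]
For fixed $a$, Lemma~\ref{lem:H} confines $\mathcal E$ to an interval of $K$ of length at most $\Lambda W(a)/A$. Thus
\[
\Pr[\mathcal E]\le\frac{8L}{\kappa^2\varepsilon}\cdot\frac\Lambda A\cdot2\alpha A^2u=\frac{64\Lambda Au}{\kappa}.
\]
Benefits are at most $A$, so the lie gains at most $64\Lambda A^2u/\kappa$ in expectation on $\mathcal E$.

\emph{The loss from lying.} Since $\Pr[\mathcal E]>0$, the two states differ for some $a\in I$. Hence $\min\{\varphi(x),\varphi(y)\}<\alpha-\varepsilon$. Consider a draw with $K\ge4\kappa$. Both states survive, and $a\ge\alpha-\varepsilon/2$.
\begin{itemize}
\item If the lie produces $\lambda(y)$, it loses at least $a\min\{|x|,\eta\}\ge\alpha u/2$, by Lemma~\ref{lem:menu}.
\item If it produces the ring, then $\varphi(y)\ge a>\alpha-\varepsilon$, so $\varphi(x)<\alpha-\varepsilon$. The lie loses at least
\[
a|x|-R_1(x)=(a-\varphi(x))|x|\ge\varepsilon/2\ge\alpha u/2 .
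\]
\end{itemize}
As $\Pr[K\ge4\kappa]\ge2L/(5\kappa)$, the expected loss is at least $\alpha Lu/(5\kappa)=64\Lambda A^2u/\kappa$. This covers the gain.
\end{proof}

\subsection{The holder's incentives over all later rounds}

An agent might report a small norm, let her state be replaced, and rely on a later holder who is close to her. To account for this, start the mechanism at a round with level $h$ and holder's report $y$, and let all subsequent calls and holders come from $Z$. Denote by $F(h,y)$ the expected benefit of $x$ from the final outcome.

\begin{lem}[All rounds]\label{lem:many}
If $x$ and $y$ are entrants at level $h$, then $F(h,y)\le v(h,x)\le F(h,x)$.
\end{lem}

\begin{proof}
The second inequality is immediate. For the first, note that rounds at levels $2|x|$ or higher give $x$ no benefit. So if $L\,s(h,y)\ge2|x|$, then $F(h,y)=v(h,y)$ and Lemma~\ref{lem:one} applies. Otherwise $|x|\ge Ah$, and it suffices to treat the levels $h\le|x|/A$.

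At all these levels, $v(h,x)$ has the same value $V:=|x|\,S(|x|,H_x)$, where $H_x:=H(\delta_x)\le H_0$. If $H_x\le L|x|$, then $V=|x|$, which is the largest possible benefit. So assume $H_x>L|x|$. Then
\[
V=\frac{2L|x|^2}{H_x+L|x|}\ge\frac{L|x|^2}{H_x}.
\]

\medskip\noindent\textbf{Intermediate levels.}
We first show that every entrant $z$ at a level $h'$ with $|x|/A<h'<2|x|$ satisfies
\begin{equation}\label{eq:mid}
F(h',z)\le\Big(1+\frac1{4A}\Big)V .
\end{equation}
The level after $h'$ exceeds $2|x|$, so $F(h',z)=v(h',z)\le v(h',x)$. The state $\mu=\mu(h',x,a)$ has scale $s'=Ah'\in(|x|,2A|x|)$. Since $a\le q$, its benefit is at most $q|x|+(2|x|-s')^+$. By Lemma~\ref{lem:H},
\[
H(\mu)\ge H_x-\Lambda s'\ge(1-\vartheta)H_x,\qquad\text{where }\vartheta:=\frac{2\Lambda A}{L}\le\frac1{160A}.
\]
Using $s'(2|x|-s')^+\le|x|^2$ and $q|x|s'\le|x|^2/(8A)$, we obtain
\[
v(h',x)\le\big(q|x|+(2|x|-s')^+\big)\frac{2Ls'}{(1-\vartheta)(H_x+L|x|)}
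\le\frac{1+1/(8A)}{1-\vartheta}\,V .
\]
This implies~\eqref{eq:mid}.

\medskip\noindent\textbf{Low levels.}
We prove $F(h,y)\le V$ for all $h\le|x|/A$ and all entrants $y$. The proof is by induction on the number of reports in $Z$ whose norm exceeds $s:=s(h,y)$. This number is smaller in the next round, if there is one. The case $Ls\ge2|x|$ was treated above, so assume $Ls<2|x|$. Let
\[
Q:=\Pr[Ks\ge2|x|]=\frac{2Ls}{2|x|+Ls}\ge\frac{Ls}{2|x|}.
\]
The formula for the tail of $K$ also gives $\Pr[Ks>|x|/A]\le2AQ$.

Later rounds contribute nothing if $Ks\ge2|x|$. They contribute at most $V$ if $Ks\le|x|/A$, by induction. In between they are bounded by~\eqref{eq:mid}. Hence
\[
F(h,y)\le v(h,y)+(1-Q)V+2AQ\cdot\frac V{4A}=v(h,y)+\Big(1-\frac Q2\Big)V .
\]
The state of the current round has benefit at most $s$. Its threshold is at least $H_x-\Lambda s\ge H_x/2$. Therefore
\[
v(h,y)\le\frac{4Ls^2}{H_x}\le\frac{4s^2}{|x|^2}V\le\frac{8s}{L|x|}V\le\frac Q2V,
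\]
and $F(h,y)\le V$ follows.
\end{proof}

\subsection{Proving Proposition~\ref{prop:sp}}

\begin{proof}
Generate rounds using only the agents with index below $i$, and ignoring the stopping test, until reaching a level at which none of them is an entrant. Let the resulting levels be $h_0=0,h_1,\dots,h_m=:h$, and let the states be $\mu_0,\dots,\mu_{m-1}$. Condition on the draws of these $m$ rounds.

Whatever agent $i$ reports, the mechanism follows this sequence through round $m-1$ unless it stops earlier. Rounds $0,\dots,m-2$ always take place. Indeed, round $0$ takes place whenever $m\ge1$, and for $1\le j\le m-2$ the holder of round $j+1$ calls for round $j$, by Lemma~\ref{lem:rounds}(ii). When $m=0$, we say that every nonzero report calls for round $0$.

\medskip\noindent\textbf{Some report in $Z$ calls for round $m$.}
If $m\ge2$, this report also calls for round $m-1$, by Lemma~\ref{lem:rounds}. So round $m$ takes place regardless of agent $i$. If $|x|\le h/2$, no state from round $m$ onward benefits her, and lying is useless.

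Otherwise, a truthful report makes her the holder of round $m$. After a lie, the holder's report $y$ is either her own or that of the first entrant in $Z$. In all cases her report has norm at most the scale of round $m$, so by Lemma~\ref{lem:rounds}(iii) it plays no further role. Her expected benefit is thus $F(h,x)$ when truthful and $F(h,y)$ when lying. Lemma~\ref{lem:many} finishes this case.

\medskip\noindent\textbf{No report in $Z$ calls for round $m$.}
If $m=0$, all other reports are $0$, and the truth gives agent $i$ cost $0$. So let $m\ge1$. Every report in $Z$ has norm below $th/2\le Ah$. Round $m$ therefore takes place only if agent $i$ calls for it. She is then its holder, and its state survives. Fix the draw $(K,a)$ of that round. Any report of agent $i$ leads to one of the following final states:
\begin{itemize}
\item $\mu_{m-1}$;
\item $\mu(h,y,a)$ for some entrant $y$;
\item $\mu_{m-2}$, which is possible only if $m\ge2$ and no report in $Z$ calls for round $m-1$.
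\end{itemize}
We show that the truth selects the best of these for her.

Suppose first that $\mu_{m-2}$ is possible. The holder of round $m-1$ does not call for that round. Her norm is therefore below $th_{m-1}/2$, and so $\mu_{m-1}$ is the ring. If $x$ does not call for round $m-1$ either, the truth yields $\mu_{m-2}$, and $B_{\mu_{m-2}}(x)\ge B_{\mu_{m-1}}(x)$. Moreover $|x|<th_{m-1}/2\le h/2$, so no state of round $m$ benefits her, and we are done. If $x$ does call, then $B_{\mu_{m-1}}(x)>B_{\mu_{m-2}}(x)$, and we may disregard $\mu_{m-2}$.

In all remaining situations, the truthful run reaches round $m-1$. If $x$ calls for round $m$, the truth yields $\mu(h,x,a)$. By Lemma~\ref{lem:menu}, this is her favorite state of round $m$, and its benefit is at least $R_h(x)>B_{\mu_{m-1}}(x)$. If $x$ does not call, the truth yields $\mu_{m-1}$, and $|x|<th/2$. By Lemma~\ref{lem:menu}(i), every state of round $m$ then gives her at most $R_h(x)\le B_{\mu_{m-1}}(x)$.

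Averaging over the draws of the first $m$ rounds completes the proof.
\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that, with two facilities in a fixed finite-dimensional space, the egalitarian loss due to strategyproofness is bounded independently of the population. Three questions remain.

The first is the size of the constant. Our proof takes slack at every step, and we expect the optimal ratio in the plane to be far smaller.

The second is the role of dimension. The ring must benefit distant agents in all directions at once, and it does so less efficiently as $d$ grows. We do not know whether a dimension-free ratio is possible, in Euclidean space or in general metrics.

The third is the case of three or more facilities, which our method does not resolve. Our proof uses the fact that an agent gains nothing from rounds in which she is not an entrant. With more facilities, a later holder can affect which earlier facility is closed, and so earlier agents care who that holder is.

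\appendix
\section{Missing analysis from Section~\ref{sec:mech}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ring} for an arbitrary norm]
We use the following theorem of Ewald, Larman and Rogers~\cite{ELR70}: for a convex body in $\R^d$, $d\ge2$, the set of directions of line segments in its boundary has $\sigma$-finite $(d-2)$-dimensional Hausdorff measure. In particular, the remaining directions are dense. We can therefore choose a finite $\frac14$-net $\Theta$ of the unit sphere such that no segment in the sphere is parallel to a member of $\Theta$. For $d=1$ this is trivial.

Set $t=2$. By homogeneity, assume $|z|=1$. Each function $f_\theta(h):=1-|z-h\theta|$ is concave, vanishes at $0$, and is nonpositive for $h\ge2$. Also, $\beta(z,h\theta)=f_\theta(h)^+$.

We claim that there is $c_0\in(0,3/4]$ such that, for all unit $z$, all $\theta\in\Theta$ and all $h\in[1,2]$,
\[
0\le f_\theta(h)\le c_0\quad\Longrightarrow\quad f_\theta(h/2)-f_\theta(h)\ge c_0 .
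\]
Otherwise, compactness gives $z,\theta,h$ with $f_\theta(h)=0$ and $f_\theta(h/2)\le0$. Concavity then forces $f_\theta\equiv0$ on $[0,h]$. The segment from $z$ to $z-h\theta$ would lie in the unit sphere, contradicting the choice of $\Theta$.

Let $\ell(z)$ be the least $h\ge1$ at which $f_\theta(h)\le c_0$ for all $\theta\in\Theta$, so $1\le\ell(z)\le2$. Set $c=c_0/(2|\Theta|)$.

For $h\le1$, a net point within $1/4$ of $z$ has $f_\theta(h)\ge3h/4$. For $1<h\le\ell(z)$, some $\theta$ has $f_\theta(h)\ge c_0\ge c_0h/2$. This proves (i).

If $f_\theta(\ell(z))<0$, then $f_\theta$ stays negative afterwards, by concavity. If $f_\theta(\ell(z))\ge0$, the claim and concavity show that $f_\theta$ has slope at most $-c_0$ on $[\ell(z),\infty)$. This proves (ii).
\end{proof}

\end{document}
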